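\documentclass[a4paper,10pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\eps{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{An Asymptotic Formula for the Real Zeroes of Sums of Hecke Cusp Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F11; Secondary 11F30, 60G15}

\begin{abstract}
Using a random series which is not modular, Ghosh and Sarnak predicted that a Hecke cusp form of large weight $k$ has about $\frac1{2\pi}\sqrt k\log k$ zeroes on the real locus of the modular curve. We prove this asymptotic formula, with its constant, for two families of modular forms. The first consists of almost all sums of $m$ Hecke eigenforms of a common weight, where $m$ may tend to infinity arbitrarily slowly. The second consists of random cusp forms with independent coordinates in the Hecke basis. For these the formula holds in every large weight, both in probability and in mean, and does not depend on the law of the coordinates. The main arithmetic input is a bound for the proportion of eigenforms that have little mass near a given point of the real locus.
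\end{abstract}

\maketitle

\section{Introduction}

\noindent A non-zero modular form of weight $k$ for $\Gamma=\mathrm{SL}_2(\Z)$ has roughly $k/12$ zeroes in a fundamental domain, and their location depends strongly on the form. Those of the Eisenstein series lie on the unit circle \cite{RSD}. Those of Hecke cusp forms become equidistributed as $k\longrightarrow\infty$, by the work of Rudnick \cite{Ru} and of Holowinsky and Soundararajan \cite{HS}. If the form has real Fourier coefficients, its zeroes are symmetric about the three geodesic arcs
\[
\delta_1:=\{iy:\,y\geq1\},\qquad \delta_2:=\{\tfrac12+iy:\,y\geq\tfrac{\sqrt3}2\},\qquad \delta_3:=\{e^{i\theta}:\,\tfrac\pi3\leq\theta\leq\tfrac\pi2\}.
\]
Zeroes on these arcs are called real. For $f$ in the space $S_k$ of cusp forms of weight $k$, let $N_i(f)$ be the number of zeroes on $\delta_i$ and $N(f)$ the number on the union. We count with multiplicity, and we set these numbers to be zero if $f=0$.

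The study of $N(f)$ was begun by Ghosh and Sarnak \cite{GS}. In \cite[Section 6]{GS} they replaced the normalised Fourier coefficients of a Hecke eigenform by independent Gaussians and arrived at the prediction
\begin{align}\label{prediction}
N_1(f)\sim N_2(f)\sim\frac{\sqrt k\log k}{4\pi},\qquad N(f)\sim\frac{\sqrt k\log k}{2\pi}.
\end{align}
Their random series satisfies neither the modular transformation law nor the Hecke relations, and they were more confident of the order of magnitude than of the constants. They proved that $N(f)\gg k^{1/4-1/80-\eps}$ for every eigenform. Matom\"aki \cite{Ma} raised the exponent to $1/4-\eps$, and to $1/2-\eps$ for almost all eigenforms. Lester, Matom\"aki and Radziwi{\l\l} \cite{LMR} found, for almost all eigenforms, the correct order of the number of real zeroes above heights $Y\gg\sqrt{k\log k}$. All these works detect zeroes high in the cusp, where a single Fourier coefficient dominates. The main term in (\ref{prediction}) comes from the heights below $\sqrt k$.

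It is natural to ask first whether (\ref{prediction}) is correct for a random element of $S_k$. On a compact real curve the corresponding question is well understood, and no logarithm appears \cite{An}. For $S_k$ it was taken up by \"Ozkan \cite{Oz}, who gave exact integral formulas and computable bounds for the mean of $N(f)$ in the Gaussian ensemble at a fixed weight. To our knowledge the growth of this mean has not been determined, and (\ref{prediction}) has not been proved for any natural family of modular forms. We settle the question for random cusp forms, and we show that (\ref{prediction}) already holds for very short sums of eigenforms.

Let $\mathcal B_k$ be the basis of $S_k$ formed by the Hecke eigenforms with Petersson norm one and positive first coefficient. We measure the deviation from (\ref{prediction}) by
\[
\mathcal E(f):=\left|\frac{N_1(f)}{\sqrt k\log k}-\frac1{4\pi}\right|+\left|\frac{N_2(f)}{\sqrt k\log k}-\frac1{4\pi}\right|+\frac{N_3(f)}{\sqrt k\log k}.
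\]

\begin{theorem}\label{thm1}
Let $\eps>0$ be fixed, and let $m=m(K)\leq\sqrt K$ be an integer tending to infinity with $K$. Choose an even $k\in[K,2K]$ uniformly at random, and then choose $f_1,\dots,f_m\in\mathcal B_k$ uniformly and independently. Then
\[
\PP\big(\mathcal E(f_1+\dots+f_m)>\eps\big)\longrightarrow0\qquad\text{as }K\longrightarrow\infty.
\]
In particular, almost all of these sums have $(\frac1{2\pi}+o(1))\sqrt k\log k$ real zeroes.
\end{theorem}

\begin{rem}
No rate of growth is imposed on $m$. It follows that for each $\eps>0$ there is an $m_0$ such that, for fixed $m\geq m_0$ and all large $K$, the probability above is at most $\eps$. We do not prove (\ref{prediction}) for a single eigenform.
\end{rem}

\noindent When the whole basis is used, no average over the weight is needed.

\begin{theorem}\label{thm2}
Let $\xi$ be a real random variable with mean zero, variance one and finite fourth moment. Let $f=\sum_{g\in\mathcal B_k}\xi_gg$, where the $\xi_g$ are independent copies of $\xi$. Then $\E\,\mathcal E(f)\longrightarrow0$ as $k\longrightarrow\infty$ through the even integers. In particular, (\ref{prediction}) holds in probability, and
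\[
\E N(f)\sim\frac{\sqrt k\log k}{2\pi}.
\]
\end{theorem}

\noindent The proofs apply unchanged if zeroes are counted without multiplicity. Thus the Gaussian case gives the asymptotic behaviour of the mean studied in \cite{Oz}.

\section{The Strategy}

\noindent Throughout, $K$ is large, $k\in[K,2K]$ is even and $\kappa:=k-1$. For $f\in S_k$ we write $F(z):=y^{k/2}f(z)$, and likewise for other letters. We normalise the Fourier coefficients by
\[
f(z)=\Gamma(\kappa)^{-1/2}\sum_{n\geq1}a_f(n)(4\pi n)^{\kappa/2}e(nz).
\]
At the height $y=\kappa/(4\pi X)$ this becomes
\begin{align}\label{short-sum}
F(x+iy)=\gamma_\kappa\,y^{1/2}\sum_{n\geq1}a_f(n)w_\kappa\Big(\frac nX\Big)e(nx),\qquad w_\kappa(r):=e^{-\frac\kappa2(r-1-\log r)},
\end{align}
where $\gamma_\kappa^2:=(\kappa/e)^\kappa/\Gamma(\kappa)\asymp\sqrt K$. So $F$ is essentially a sum of the coefficients over an interval of length $X/\sqrt K$ around $X$.

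On a segment of hyperbolic length $\asymp K^{-1/2}$, a sum of many eigenforms is close to a Gaussian process, whose zeroes have the density predicted in (\ref{prediction}). This suffices for a lower bound. The difficulty lies in the upper bound. If $m$ grows slowly, the Gaussian approximation may fail on a proportion of segments that decays equally slowly, and these segments might carry most of the zeroes. By Jensen's formula, many zeroes can gather only where $F$ is small on a large region. We therefore bound the probability of such regions at every scale. It is important to look off the real locus. A disc with a radius of $L$ segments contains about $L^2$ nearly uncorrelated values of $F$, whereas its diameter contains about $L$, which would just fail to be enough.

We now set this up. The map $z\mapsto1/(1-z)$ lies in $\Gamma$ and takes $\delta_3$ to $\{\frac12+iy:\frac12\leq y\leq\frac{\sqrt3}2\}$, so only two vertical lines need to be considered. Fix $\alpha\in\{0,\frac12\}$ and put $z(X):=\alpha+i\kappa/(4\pi X)$. Let $L_*$ be the largest power of two not exceeding $10^{-3}\sqrt K$. For $\sqrt K\leq X\leq K/2$ and $1\leq L\leq L_*$ we write
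\[
H:=X/\sqrt K,\qquad \ell:=\min(L,H).
\]
Let $\nu_{X,L}$ be the law of the point $z(X')+u\ell/H$. Here $X'$ is uniform on $[X-HL,X+HL]$, and $u$ is independent of $X'$ and is a sum of four independent variables uniform on $[-\frac12,\frac12]$. The local mass of $f$ is
\[
M_{X,L}(f):=\int|F|^2\,\mathrm d\nu_{X,L}.
\]
Our bounds are expressed in terms of
\[
p(X,L):=L^{-4/3}+\left(\frac{\tau(X,L)}{HL}\right)^{3/4},\qquad
\tau(X,L):=\log K+\frac1{HL}\sum_{n\leq3X/2}d(n)\left(1+\frac{|n-X|}{HL}\right)^{-4}.
\]

Put $X_j:=\sqrt K\exp(j/\sqrt K)$, and let $J$ be the least multiple of $L_*$ with $X_J\geq K/3$. Then $X_J\leq K/2$ and
\begin{align}\label{J}
J=\tfrac12\sqrt K\log K+O(\sqrt K).
\end{align}
A \emph{block} is a set $Q=\{j,\dots,j+L-1\}\subset\{0,\dots,J-1\}$ whose length $|Q|=L\leq L_*$ is a power of two dividing $j$. We set $X_Q:=X_j$ and $\ell_Q:=\min(L,X_Q/\sqrt K)$. We let $n(Q)$ be the number of zeroes of $f$ on the segment $\{z(X):X_j\leq X<X_{j+L}\}$, and we put
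\[
S_Q(f):=\max\big\{|F(z)|:\,z\in\mathbb D\big(z(X_Q),150L/\sqrt K\big)\big\},\qquad z_Q(t):=z\big(X_Qe^{2t/\sqrt k}\big),
\]
where $\mathbb D(z,r)$ is the closed hyperbolic disc of radius $r$ about $z$. Finally, $W$ denotes the centred stationary Gaussian process on $\R$ with covariance $e^{-(s-t)^2/2}$.

Both theorems are deduced from the following criterion.

\begin{prop}\label{criterion}
For each $K$ in a sequence tending to infinity, let $(k,f)$ be a random pair, with $k\in[K,2K]$ even and $f\in S_k$ having real coefficients. Suppose that the following hold for both values of $\alpha$, with constants independent of $K$.
\begin{enumerate}
\item[(A)] We have $\E\|f\|^2\ll K$, and $\sum_{|Q|=L}\E S_Q(f)^2\ll JL$ uniformly in $L$.
\item[(B)] There is $c_0>0$ such that $\PP(M_{X_Q,|Q|}(f)<c_0)\ll p(X_Q,|Q|)$ for all blocks $Q$.
\item[(C)] Let $R$ be any fixed power of two, and let $Q$ be a uniformly random block of length $R$, independent of $(k,f)$. Then the finite-dimensional distributions of $t\mapsto\sqrt{\pi/3}\,F(z_Q(t))$ converge to those of $W$.
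\end{enumerate}
Let $\Omega$ be the event that $\|f\|\leq K$ and that $M_{X_Q,L_*}(f)\geq c_0$ for both $\alpha$ and all blocks of length $L_*$. Then $\PP(\Omega)\longrightarrow1$ and $\E(1_\Omega\,\mathcal E(f))\longrightarrow0$.
\end{prop}

\noindent Several ingredients of the proof are familiar from the theory of random polynomials. Weak convergence of analytic functions was applied to real zeroes in \cite{IKM}, Jensen's formula provides uniform integrability in \cite{FK}, and a random base point is used in \cite{AP}. A stopping argument over the scales $L$ lets us work with the weak hypothesis (B), which can be verified arithmetically by means of the next result.

\begin{prop}\label{mass}
There are absolute constants $0<c_1<c_2$ with the following property. Choose an even $k\in[K,2K]$, and then $f\in\mathcal B_k$, uniformly at random. For $\sqrt K\leq X\leq K/2$ and $1\leq L\leq L_*$ we have
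\[
\E\,\operatorname{dist}\big(M_{X,L}(f),[c_1,c_2]\big)^{3/2}\ll p(X,L).
\]
\end{prop}

\noindent This is a fourth moment estimate for short sums of Hecke eigenvalues. It is a local relative of the averages computed by Luo and Sarnak \cite{LS} and by Khan \cite{Kh}. Second and fourth moments of coefficients, averaged over the forms and the weight, were used by J\"a\"asaari \cite{Ja} to find real zeroes in half-integral weight. For an asymptotic formula it is essential that the term $L^{-4/3}$ in $p(X,L)$ carries no power of $\log K$.

\subsection{Possible extensions}

Our verification of (A) and (B) does not require $m$ to be large. What is missing for a single eigenform is (C). This is a central limit theorem for the sums (\ref{short-sum}), and the trace formula gives access to only boundedly many of their moments. The average over the weight in Theorem \ref{thm1} is used only through Lemma \ref{orthogonality}.

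\subsection{Organisation of the article}

Sections 3 and 4 contain notation and auxiliary results. Propositions \ref{criterion} and \ref{mass} are proved in Sections 5 and 6, and the two theorems in Sections 7 and 8.

\section{Notations}

\noindent We write $z=x+iy$, $e(z):=e^{2\pi iz}$ and $d(n)$ for the divisor function. The hyperbolic distance is $\varrho$, the hyperbolic measure is $\mathrm d\mu=y^{-2}\,\mathrm dx\,\mathrm dy$, and $\|f\|^2:=\int_{\Gamma\backslash\mathbb H}|F|^2\,\mathrm d\mu$. We put $D_k:=\#\mathcal B_k=k/12+O(1)$. The letter $c$ denotes a positive absolute constant which may vary between occurrences. Implied constants may depend on the law of $\xi$ and on the constants in (A) and (B). Any other dependence is shown by a subscript.

\section{Preliminaries}

\subsection{Hecke cusp forms}

For $f\in\mathcal B_k$ we have $a_f(n)=\omega_f^{1/2}\lambda_f(n)$, where $\omega_f=2\pi^2/(\kappa L(1,\operatorname{sym}^2f))$. The Hecke eigenvalues satisfy Deligne's bound $|\lambda_f(n)|\leq d(n)$ and the relations
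\begin{align}\label{Hecke}
\lambda_f(n)\lambda_f(n')=\sum_{r|(n,n')}\lambda_f\Big(\frac{nn'}{r^2}\Big).
\end{align}
The Petersson formula reads
\begin{align}\label{Petersson}
\sum_{f\in\mathcal B_k}\omega_f\lambda_f(a)\lambda_f(b)=1_{a=b}+2\pi i^k\sum_{q\geq1}\frac{S(a,b;q)}qJ_{k-1}\Big(\frac{4\pi\sqrt{ab}}q\Big),
\end{align}
and in particular $\sum_f\omega_f\ll1$. We abbreviate
\[
\E^hA:=\frac1K\sum_{\substack{K\leq k\leq2K\\k\text{ even}}}\ \sum_{f\in\mathcal B_k}\omega_fA(f).
\]
Lau and Wu \cite{LW} evaluated the complex moments of $L(1,\operatorname{sym}^2f)$ in the weight aspect. Their result gives $\sum_{f\in\mathcal B_k}\omega_fL(1,\operatorname{sym}^2f)^s\ll_s1$ for every fixed real $s$. We need the case $s=-2$, which yields
\begin{align}\label{weights}
\E^h(K\omega_f)^2\ll1.
\end{align}
We also note that $r-1-\log r\asymp(r-1)^2$ for $\frac13\leq r\leq2$, and that $r-1-\log r\gg|r-1|$ for $|r-1|\geq\frac13$. In particular
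\begin{align}\label{w-sum}
\sum_{n\geq1}w_\kappa(n/X)^2\asymp X/\sqrt K\qquad\text{for }X\geq\sqrt K/2.
\end{align}

\begin{lemma}\label{RS}
For $f\in\mathcal B_k$ put $T_f:=K^{-1}\sum_{n\leq K}\lambda_f(n)^2$. Then $K\omega_fT_f\asymp1$.
\end{lemma}

\begin{proof}
By Parseval's identity,
\[
\int_Y^\infty\int_0^1|F|^2\,\mathrm d\mu=\omega_f\sum_{n\geq1}\lambda_f(n)^2\frac{\Gamma(\kappa,4\pi nY)}{\Gamma(\kappa)}.
\]
For $Y=\sqrt3/2$ the left side is at least one. The terms with $n>K$ are then negligible, since $\Gamma(\kappa,v)/\Gamma(\kappa)\leq2^\kappa e^{-v/2}$. This gives the lower bound. For $Y=1/100$ the left side is $O(1)$, and the ratio of Gamma functions is at least $\frac12$ for $n\leq K$. This gives the upper bound.
\end{proof}

\subsection{Averages over the Hecke basis}

\begin{lemma}\label{orthogonality}
For any real numbers $b_a$, $1\leq a\leq K^2$, we have
\[
\E^h\Big(\sum_ab_a\lambda_f(a)\Big)^2\ll\sum_ab_a^2+\frac1K\Big(\sum_a|b_a|\Big)^2.
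\]
\end{lemma}

\begin{proof}
Fix a smooth $\phi\geq0$ which is supported in $[\frac14,3]$ and equals one on $[\frac12,2]$. Majorise the sum over $k$ using $\phi((k-1)/K)$, open the square and apply (\ref{Petersson}). The diagonal terms give $O(\sum b_a^2)$. By \cite[Corollary 8.2]{ILS},
\[
2\sum_{k\text{ even}}i^k\phi\Big(\frac{k-1}K\Big)J_{k-1}(v)=-\frac K{\sqrt v}\Im\Big(e^{iv-\pi i/4}\,\widetilde\phi\Big(\frac{K^2}{2v}\Big)\Big)+O\Big(\frac v{K^4}\Big),
\]
where $\widetilde\phi(t):=\int_0^\infty\phi(\sqrt u)(2\pi u)^{-1/2}e^{iut}\,\mathrm du$. As $\widetilde\phi$ decays rapidly, the right side is $\ll(v/K^2)^2+v/K^4$. In our case $v\leq4\pi K^2/q$. We use the trivial bound for the Kloosterman sum with the first term and Weil's bound with the second. For each pair $a,b$, the off-diagonal terms summed over $k$ are then
\[
\ll\sum_{q\geq1}q^{-2}+K^{-2}(a,b)^{1/2}\sum_{q\geq1}d(q)q^{-3/2}\ll1.\qedhere
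\]
\end{proof}

\noindent We next record some properties of $\nu_{X,L}$, all immediate from the definition. Its support lies in $\mathbb D(z(X),30L/\sqrt K)\cap\{|x|\leq3\}$, and the larger disc $\mathbb D(z(X),151L/\sqrt K)$ lies in the strip $\frac18\leq y\leq\sqrt K$. Since $\mathrm d\mu=4\pi\kappa^{-1}\,\mathrm dx\,\mathrm dX'$, we have
\begin{align}\label{density}
\frac{\mathrm d\nu_{X,L}}{\mathrm d\mu}\ll\frac K{L\ell},
\end{align}
and the reverse inequality holds where $|x-\alpha|\leq\ell/H$ and $|X'-X|\leq HL$.

\begin{lemma}\label{Bergman}
Let $B(z,z'):=\sum_{f\in\mathcal B_k}F(z)\overline{F(z')}$.
\begin{enumerate}
\item[(i)] If $\frac18\leq y\leq\sqrt K$, then $B(z,z)\ll K$.
\item[(ii)] If $x=x'$ and $2\leq y,y'\leq\sqrt K$, then
\[
B(z,z')=\frac\kappa{4\pi}\Big(\cosh\big(\varrho(z,z')/2\big)^{-k}+O\big(\sqrt{yy'/K}\big)\Big).
\]
\item[(iii)] If $L$ exceeds an absolute constant, then $\int B(z,z)\,\mathrm d\nu_{X,L}\gg K$.
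\end{enumerate}
\end{lemma}

\begin{proof}
The classical formula for the Bergman kernel \cite{Za} is
\[
B(z,z')=\frac\kappa{4\pi}\sum_{\gamma\in\mathrm{PSL}_2(\Z)}\left(\frac{2i\sqrt{yy'}}{j(\gamma,z)(\gamma z-\overline{z'})}\right)^k,
\]
where $j(\gamma,z)$ is the usual automorphy factor. The summand has modulus $\cosh(\varrho(\gamma z,z')/2)^{-k}$. Let $x=x'$ and $\frac18\leq y,y'\leq\sqrt K$. The identity gives the main term in (ii). The other translations contribute to the sum at most
\[
\sum_{n\neq0}\Big(1+\frac{n^2}{4yy'}\Big)^{-k/2}\ll\sqrt{yy'/K}.
\]
There are $O(\sqrt Ke^r)$ elements with $\varrho(\gamma z,z')\leq r$, so those with $\varrho(\gamma z,z')>1$ contribute $O(e^{-cK})$. If $\gamma$ is not a translation, then $\Im\gamma z\leq1/y$. Hence such a $\gamma$ can have $\varrho(\gamma z,z')\leq1$ only if $yy'\leq e$, and then there are $O(1)$ possibilities. This proves (i) and (ii).

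For (iii), Lipschitz's summation formula shows that the translations, including the identity, contribute $\gamma_\kappa^2y\sum_nw_\kappa(n/X')^2$ to $B(z,z)$ at the height $y=\kappa/(4\pi X')$. This is $\gg K$ by (\ref{w-sum}). Up to a negligible error, the remaining terms come from a fixed finite set of $\gamma$ and a fixed compact set of $z$. On that set $\varrho(\gamma z,z)\gg\varrho(z,z_\gamma)$ if $\gamma$ is elliptic with fixed point $z_\gamma$, and $\varrho(\gamma z,z)\gg1$ otherwise. By (\ref{density}) these terms contribute $O(K/(L\ell))$ to the integral.
\end{proof}

\subsection{Other tools}

\begin{lemma}\label{Jensen}
Let $f\in S_k$ and $z_0\in\mathbb H$. Then
\begin{align}\label{submean}
|F(z_0)|^2\ll K\int_{\mathbb D(z_0,1/\sqrt K)}|F|^2\,\mathrm d\mu.
\end{align}
If $0<r\leq\frac12$, $z'\in\mathbb D(z_0,r)$ and $F(z')\neq0$, then the number of zeroes of $f$ in $\mathbb D(z_0,r)$ is
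\[
\ll Kr^2+\log\Big(\max_{\mathbb D(z_0,5r)}|F|\,\big/\,|F(z')|\Big).
\]
\end{lemma}

\begin{proof}
In the disc model centred at any given point, we have $|F|=(1-|\zeta|^2)^{k/2}|\psi(\zeta)|$ with $\psi$ holomorphic. A point at distance $\varrho$ from the centre has $|\zeta|=\tanh(\varrho/2)$. With centre $z_0$, the subharmonicity of $|\psi|^2$ gives (\ref{submean}). With centre $z'$, apply Jensen's formula on $|\zeta|=\tanh2r$. The zeroes in question have $|\zeta|\leq\tanh r\leq\frac23\tanh2r$, and $k\log\cosh2r\ll Kr^2$.
\end{proof}

\begin{lemma}\label{norms}
For every $g\in S_k$ we have
\begin{align}\label{norm-bounds}
M_{X,L}(g)\ll\frac K{L\ell}\|g\|^2\qquad\text{and}\qquad\sum_{|Q|=L}S_Q(g)^2\ll K\|g\|^2.
\end{align}
If $g\in S_k$ is random and $\E|G(z)|^2\ll1$ for $\frac18\leq y\leq\sqrt K$, then $\E S_Q(g)^2\ll|Q|^2$.
\end{lemma}

\begin{proof}
The region $\{|x|\leq3,\ y\geq\frac18\}$ is covered by $O(1)$ fundamental domains, so the first bound follows from (\ref{density}). For the second, choose for each $Q$ a point where the maximum is attained, translate it into $|x|\leq\frac12$, and apply (\ref{submean}). The resulting discs lie in the same region, and a comparison of heights shows that they have bounded overlap. The last claim follows from (\ref{submean}), because a disc of radius $151|Q|/\sqrt K$ has area $O(|Q|^2/K)$.
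\end{proof}

\noindent Finally, for a function $\psi$ analytic near $[0,R]$, put
\[
\Phi_R(\psi):=\sup_{0\leq T\leq R}\left|\#\{t\in[0,T):\psi(t)=0\}-\frac T\pi\right|,
\]
where zeroes are counted with multiplicity. The process $W$ is ergodic, its zeroes are almost surely simple, and by Rice's formula they have intensity $1/\pi$ (see \cite{CL}). The ergodic theorem, in its almost sure and $L^1$ forms, therefore gives
\begin{align}\label{ergodic}
\E\Phi_R(W)=o(R)\qquad\text{as }R\longrightarrow\infty.
\end{align}

\section{Proof of Proposition \ref{criterion}}

\noindent Call a block $Q$ \emph{good} if $M_{X_Q,|Q|}(f)\geq c_0$, and \emph{bad} otherwise. There are $O(\log K)$ blocks of length $L_*$. Since $\tau(X,L)\leq K^{o(1)}$, each of them is bad with probability $O(K^{-1/3})$. Also $\PP(\|f\|>K)\ll1/K$ by (A). Hence $\PP(\Omega)\longrightarrow1$.

\subsection{Zeroes high in the cusp}

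Let $y_0:=\Im z(X_0)\asymp\sqrt K$. We claim that on $\Omega$ the form $f$ has $O(\sqrt K)$ zeroes with $y>y_0$, modulo translations.

The first block of length $L_*$ is good, so there is a point $z'$ with $|F(z')|\gg1$ and $0.9y_0\leq y'\leq1.1y_0$. On the line $y=y_0/2$ we have $|F|^2\leq\|f\|^2B(z,z)\ll K^3$, and so $\log|f(z)/f(z')|\leq O(K)$ there. Regard $f$ as a function of $q=e(z)$ in the disc $|q|\leq q_0:=e^{-\pi y_0}$, and put $q':=e(z')$. The Poisson--Jensen formula gives
\[
\sum_{\substack{|q|<q_0\\f(q)=0}}\log\left|\frac{q_0^2-\overline qq'}{q_0(q-q')}\right|\ll K.
\]
All the terms are non-negative, and each zero with $y>y_0$ contributes at least $0.8\pi y_0-O(1)$. The claim follows.

\subsection{Exceptional segments}

Let $Q$ be a good block of length $L$ and put $r:=30L/\sqrt K$. The disc $\mathbb D(z(X_Q),r)$ contains a point where $|F|^2\geq c_0$. It also contains the translates of the segment of $Q$ by all integers between $0$ and $L\sqrt K/X_Q$, and there are at least $L/\ell_Q$ of these. By periodicity and Lemma \ref{Jensen},
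\begin{align}\label{good}
n(Q)\ll\frac{\ell_Q}L\big(L^2+\log^+S_Q(f)\big)\ll L\ell_Q+L^{-2}S_Q(f).
\end{align}

On $\Omega$, every index $j$ lies in a good block. Let $L(j)$ be the least length of such a block. Fix a power of two $L_0$, and write $n(Q)=n'(Q)+n''(Q)$, where $n'(Q)$ counts the zeroes belonging to those $j\in Q$ with $L(j)\leq L_0$. If $L(j)=L>L_0$, then $j$ lies in a good block of length $L$ with a bad half. So (\ref{good}) gives, on $\Omega$,
\[
\sum_{j<J}n''(\{j\})\ll\sum_{\substack{Q\text{ bad}\\|Q|\geq L_0}}|Q|\ell_Q+\sum_{|Q|>L_0}|Q|^{-2}S_Q(f).
\]
By (A) and the Cauchy--Schwarz inequality, $\sum_{|Q|=L}\E S_Q(f)\ll J$. Hence the last sum has expectation $O(JL_0^{-2})$.

For the sum over bad blocks we use (B). The term $L^{-4/3}$ in $p(X,L)$ contributes $O(JL_0^{-1/3})$, as $\ell_Q\leq L$. For the other term, consider the blocks of length $L$ with $H_0\leq X_Q/\sqrt K<2H_0$, where $H_0\geq1$ is a power of two. There are $O(\sqrt K/L)$ of them, and the points $X_Q$ are $\gg H_0L$ apart. Therefore
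\[
\sum_Q\tau(X_Q,L)\ll\frac{\sqrt K}L\log K+\frac1{H_0L}\sum_{n\leq3H_0\sqrt K}d(n)\ll\frac{\sqrt K}L\log K.
\]
By H\"older's inequality these blocks contribute
\[
\ll\sqrt K(\log K)^{3/4}\min(L,H_0)(H_0L)^{-3/4}.
\]
The sum of this over dyadic $L$ is $\ll\sqrt K(\log K)^{3/4}H_0^{-1/2}$, which is summable over dyadic $H_0$. Recalling (\ref{J}), we obtain
\begin{align}\label{exceptional}
\E\Big(1_\Omega\sum_{j<J}n''(\{j\})\Big)\ll J\big(L_0^{-1/3}+(\log K)^{-1/4}\big).
\end{align}

Now fix a power of two $R$, and let $Q$ be a random block of length $R$ as in (C). From (\ref{good}) and (A) we have $\E(1_\Omega n'(Q)^2)\ll_{R,L_0}1$. For $A>0$ we also have
\[
n(Q)1_{n(Q)>A}\leq4n'(Q)^2/A+2n''(Q).
\]
As $L_0$ is arbitrary, (\ref{exceptional}) shows that
\begin{align}\label{UI}
\lim_{A\to\infty}\limsup_{K\to\infty}\E\big(1_\Omega\,n(Q)1_{n(Q)>A}\big)=0.
\end{align}

\subsection{Typical segments}

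With the same random $Q$, put $y_Q:=\Im z(X_Q)$ and
\[
\psi_Q(t):=\sqrt{\pi/3}\,\big(y_Qe^{-2t/\sqrt k}\big)^{k/2}f\big(\alpha+iy_Qe^{-2t/\sqrt k}\big).
\]
This function is holomorphic for $|\Im t|<\pi\sqrt k/4$. On $\R$ it is real and equals the process in (C). For complex $t$ we have
\[
|\psi_Q(t)|=\sqrt{\pi/3}\,\cos\big(2\Im t/\sqrt k\big)^{-k/2}|F(z_Q(t))|.
\]
On any fixed disc this is at most a constant multiple of $S_{Q'}(f)$, where $Q'\supset Q$ is a block of suitably large fixed length. By (A) and Montel's theorem, the laws of the $\psi_Q$ are tight for locally uniform convergence. By (C), every limit point is a random entire function whose restriction to $\R$ has the law of $W$.

Almost surely the real zeroes of such a limit are simple and differ from $0$ and $R$. By Hurwitz's theorem, a nearby function has exactly one zero in a small disc about each of them, and no others near $[0,R]$. If that function is real on $\R$, these zeroes are real by symmetry. Hence $\Phi_R(\psi_Q)$ converges in law to $\Phi_R(W)$.

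The segment of $Q$ corresponds to $0\leq t<T_k$, where $T_k:=R\sqrt k/(2\sqrt K)\leq R$. For $A\geq R$ it follows that
\[
\left|n(Q)-\frac{T_k}\pi\right|\leq\min\big(\Phi_R(\psi_Q),A\big)+n(Q)1_{n(Q)>A}.
\]
Together with (\ref{UI}) this gives
\begin{align}\label{L1}
\limsup_{K\to\infty}\frac1J\,\E\Big(1_\Omega\sum_{|Q|=R}\Big|n(Q)-\frac{T_k}\pi\Big|\Big)\leq\frac{\E\Phi_R(W)}R.
\end{align}
By (\ref{J}), the sum of $T_k/\pi$ over all blocks of length $R$ is
\[
\frac{J\sqrt k}{2\pi\sqrt K}=\frac{\sqrt k\log k}{4\pi}+O(\sqrt K).
\]
The blocks cover the heights $\frac12\leq y\leq y_0$, and those that meet $y\leq1$ contribute $O(\sqrt K)$ to this sum. On $\Omega$ there are $O(\sqrt K)$ zeroes above $y_0$. Applying (\ref{L1}) for both values of $\alpha$, we find that
\[
\limsup_{K\to\infty}\E(1_\Omega\,\mathcal E(f))\ll\frac{\E\Phi_R(W)}R.
\]
Letting $R\longrightarrow\infty$ and using (\ref{ergodic}) proves the proposition. \qed

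\section{Proof of Proposition \ref{mass}}

\noindent We begin with a bound for the off-diagonal terms.

\begin{lemma}\label{bilinear}
Let $1\leq X\leq K/2$ and $1\leq B\leq A$. Let $I\subset[X/2,3X/2]$ be an interval of length at most $A$. For any real numbers $|u(n,n')|\leq1$ we have
\[
\E^h\bigg(\sum_{\substack{n,n'\in I\\0<n'-n\leq B}}u(n,n')\lambda_f(n)\lambda_f(n')\bigg)^2\ll AB\left(1+\frac{AB}X\right)^2.
\]
\end{lemma}

\begin{proof}
By (\ref{Hecke}) the sum equals $\sum_{a\leq K^2}b_a\lambda_f(a)$. Here $|b_a|$ is at most the number of triples $(r,n,n')$ with $n,n'$ as in the sum, $r|(n,n')$ and $nn'=ar^2$. Every triple has $r\leq B\leq A$, so
\[
\sum_a|b_a|\ll\sum_{r\leq B}\frac Ar\cdot\frac Br\ll AB.
\]
Fix $a$ for which a triple exists. Since $r\sqrt a=\sqrt{nn'}\in I$, we have $\sqrt a\geq X/(2B)$, and there are at most $1+2AB/X$ possible values of $r$. Given $r$, the identity $(n+n')^2=4ar^2+(n'-n)^2$ confines $n+n'$ to an interval of length at most $B^2/X$. The sum and the product determine the pair. Thus $b_a\ll(1+AB/X)^2$. The claim follows from Lemma \ref{orthogonality}, as $X\leq K$.
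\end{proof}

\noindent Put $I:=[X/2,3X/2]$ and $X_\pm:=X\pm HL$. We insert (\ref{short-sum}) into the definition of $M_{X,L}(f)$. The terms with $n\notin I$ are exponentially small, and we obtain
\[
M_{X,L}(f)=\beta_\kappa K\omega_f\sum_{n,n'\in I}U_\kappa(n,n')\lambda_f(n)\lambda_f(n')+O(e^{-cK}).
\]
Here $\beta_\kappa:=\kappa\gamma_\kappa^2/(8\pi K^{3/2})\asymp1$ and
\[
U_\kappa(n,n'):=\sigma(n-n')\frac{\sqrt K}{HL}\int_{X_-}^{X_+}w_\kappa\Big(\frac n{X'}\Big)w_\kappa\Big(\frac{n'}{X'}\Big)\frac{\mathrm dX'}{X'},\qquad
\sigma(h):=e(\alpha h)\left(\frac{\sin(\pi h\ell/H)}{\pi h\ell/H}\right)^4,
\]
with $\sigma(0)=1$. Note that $\sigma$ is real at the integers. By (\ref{w-sum}) we have $s_\kappa:=\sum_{n\in I}U_\kappa(n,n)\asymp1$.

In this section we now let $\kappa$ vary over the real interval $[K-1,2K]$, independently of $f$, and define
\[
\Delta_f(\kappa):=\sum_{n,n'\in I}U_\kappa(n,n')\lambda_f(n)\lambda_f(n')-s_\kappa T_f.
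\]
By Lemma \ref{RS} there are absolute constants $0<c_1<c_2$ such that
\begin{align}\label{dist}
\operatorname{dist}\big(M_{X,L}(f),[c_1,c_2]\big)\ll K\omega_f|\Delta_f(k-1)|+e^{-cK}.
\end{align}
To remove the dependence of the coefficients on the weight of $f$, we use Sobolev's inequality
\[
\Delta_f(k-1)^2\ll\frac1K\int_{K-1}^{2K}\big(\Delta_f(\kappa)^2+K^2\Delta_f'(\kappa)^2\big)\,\mathrm d\kappa.
\]
So we fix $\kappa$ and let $V$ be either $U_\kappa$ or $K\partial_\kappa U_\kappa$. For $n\in I$, both $w_\kappa(n/X')$ and $K\partial_\kappa w_\kappa(n/X')$ are $\ll\exp(-c(n-X')^2/H^2)$. Hence for $n,n'\in I$,
\begin{align}\label{V}
V(n,n')\ll\frac{|\sigma(n-n')|}{HL}\left(1+\frac{|n-X|+|n'-X|}{HL}\right)^{-4}.
\end{align}

\subsection{The diagonal}

For real $n\in I$ put $v(n):=V(n,n)$, and put $v(n):=0$ elsewhere. On $I$ we have
\[
v(n)=\frac{\sqrt K}{HL}\int_{n/X_+}^{n/X_-}\Psi(t)\frac{\mathrm dt}t,
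\]
where $\Psi$ is $w_\kappa^2$ or $K\partial_\kappa(w_\kappa^2)$. In both cases $\int_0^\infty|\Psi(t)|\,\mathrm dt/t\ll K^{-1/2}$. Thus $v$ has total variation $O(1/(HL))$, and for every integer $r\geq1$,
\[
v_r:=\sum_{r|n}v(n)=\frac1r\int_Iv(t)\,\mathrm dt+O\Big(\frac1{HL}\Big).
\]
Also $v_1\ll1$ by (\ref{V}). Since $\lambda_f(n)^2=\sum_{r|n}\lambda_f(r^2)$, we have
\[
\sum_nv(n)\lambda_f(n)^2-v_1T_f=\sum_{r\leq K}b_r\lambda_f(r^2),\qquad b_r:=v_r-v_1\frac{\lfloor K/r\rfloor}K\ll\frac1{HL}.
\]
Moreover (\ref{V}) gives $\sum_r|b_r|\ll\tau(X,L)$. By Lemma \ref{orthogonality}, the mean square of this expression with respect to $\E^h$ is
\[
\ll\frac{\tau(X,L)}{HL}+\frac{\tau(X,L)^2}K\ll\frac{\tau(X,L)}{HL}+L^{-9/5}.
\]
In the last step we used $\tau(X,L)\leq K^{o(1)}$ and $L\leq\sqrt K$.

\subsection{The off-diagonal}

If $L\geq H$, then $\ell=H$ and $\sigma$ vanishes at the non-zero integers, so there are no off-diagonal terms. Suppose that $L<H$. Group the pairs $n\neq n'$ according to the least power of two $P\geq1$ for which
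\[
|n-X|\leq PHL,\qquad|n'-X|\leq PHL,\qquad|n-n'|\leq PH/L.
\]
In each group $V(n,n')\ll P^{-4}(HL)^{-1}$, by (\ref{V}) and the decay of $\sigma$. Apply Lemma \ref{bilinear} with $A=2PHL$ and $B=PH/L$. Then $AB=2P^2H^2$ and $AB/X=2P^2X/K\leq P^2$. The contribution of the group therefore has root mean square
\[
\ll\frac1{P^4HL}\cdot PH\cdot P^2=\frac1{PL}.
\]
By Minkowski's inequality, the whole off-diagonal has mean square $O(L^{-2})$.

\subsection{Removing the harmonic weights}

We have shown that $\E^h\Delta_f(k-1)^2\ll L^{-9/5}+\tau(X,L)/(HL)$. Each pair $(k,f)$ has probability $\asymp K^{-2}$. So H\"older's inequality and (\ref{weights}) give
\begin{align*}
\E\big(K\omega_f|\Delta_f(k-1)|\big)^{3/2}&\ll\E^h\big((K\omega_f)^{1/2}|\Delta_f(k-1)|^{3/2}\big)\\
&\leq\big(\E^h(K\omega_f)^2\big)^{1/4}\big(\E^h\Delta_f(k-1)^2\big)^{3/4}\ll p(X,L).
\end{align*}
The proposition now follows from (\ref{dist}). \qed

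\section{Proof of Theorem \ref{thm1}}

\noindent We check the hypotheses of Proposition \ref{criterion} for $f:=m^{-1/2}(f_1+\dots+f_m)$. Write $\E_k$ for the expectation conditional on $k$. The conditional mean of $f$ is
\[
g:=\frac{\sqrt m}{D_k}\sum_{h\in\mathcal B_k}h,\qquad\text{with}\qquad\|g\|^2=\frac m{D_k}\ll K^{-1/2}.
\]

\subsection{Hypothesis (A)}

Clearly $\|f\|^2\leq m$. By Lemma \ref{Bergman}(i), $\E_k|F(z)-G(z)|^2\leq B(z,z)/D_k\ll1$ for $\frac18\leq y\leq\sqrt K$. Lemma \ref{norms} then gives $\E_kS_Q(f-g)^2\ll|Q|^2$ and
\begin{align}\label{mean}
\sum_{|Q|=L}S_Q(g)^2\ll\sqrt K=o(J).
\end{align}
As there are $J/L$ blocks of length $L$, this proves (A).

\subsection{Hypothesis (B)}

Regard the $F_i$ as vectors in $L^2(\nu_{X,L})$, with the real inner product $\langle u,v\rangle:=\Re\int u\overline v\,\mathrm d\nu_{X,L}$. Then
\[
M_{X,L}(f)=\frac1m\sum_{i\leq m}M_{X,L}(f_i)+Y,\qquad Y:=\frac1m\sum_{i\neq j}\langle F_i,F_j\rangle.
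\]
By Proposition \ref{mass}, $\PP(M_{X,L}(f_i)<c_1/2)\ll p(X,L)$. By Markov's inequality, the probability that this happens for at least half of the indices is also $O(p(X,L))$. Outside that event the first term is at least $c_1/4$.

To treat $Y$, condition on $k$. By duality, the first bound in (\ref{norm-bounds}) says that for every $v$,
\begin{align}\label{Bessel}
\E_k\langle F_1,v\rangle^2\ll\frac{\langle v,v\rangle}{L\ell}.
\end{align}
As $\E_k\langle F_2,F_2\rangle\ll1$ by Lemma \ref{Bergman}(i), we get $\E_k\langle F_1,F_2\rangle^2\ll1/(L\ell)$. Put $v_0:=\E_kF_1$ and
\[
\eta:=\E_kY=(m-1)\langle v_0,v_0\rangle\geq0.
\]
Two terms of $Y$ with no index in common are conditionally independent. Two terms with exactly one index in common have conditional covariance at most $\E_k\langle F_1,v_0\rangle^2$. Hence (\ref{Bessel}) gives $\E_k(Y-\eta)^2\ll(1+\eta)/(L\ell)$. By Chebyshev's inequality,
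\[
\PP\big(Y<-c_1/8\ \big|\ k\big)\ll\frac{1+\eta}{(\eta+c_1/8)^2L\ell}\ll\frac1{L\ell}\leq p(X,L).
\]
Thus (B) holds with $c_0=c_1/8$.

\subsection{Hypothesis (C)}

Call a block $Q$ of length $R$ \emph{interior} if $\Im z(X_Q)\geq3$ and
\[
X_Q/\sqrt K\geq\exp\big(\log K/\sqrt{\log\log K}\big).
\]
A proportion $1-o(1)$ of the blocks are interior. For fixed real $s,t$ we have $\varrho(z_Q(s),z_Q(t))=2|s-t|/\sqrt k$. So Lemma \ref{Bergman}(ii) gives, uniformly in $k$ and in interior $Q$,
\begin{align}\label{covariance}
\frac\pi3\cdot\frac{B(z_Q(s),z_Q(t))}{D_k}=e^{-(s-t)^2/2}+o(1).
\end{align}
The left side equals $\frac\pi3\E_kF_1(z_Q(s))F_1(z_Q(t))$. Next, $|G(z_Q(t))|\leq S_{Q'}(g)$ for a block $Q'\supset Q$ of suitable fixed length. By (\ref{mean}), the conditional mean $G(z_Q(t))$ therefore tends to zero in probability.

It remains to bound third moments. Given $t$, fix $L$ large in terms of $t$. For interior $Q$ and large $K$ we have $H\geq L$ at $X=X_Q$, and the disc $\mathbb D(z_Q(t),1/\sqrt K)$ lies in the region where (\ref{density}) can be reversed. Hence (\ref{submean}) gives $F_1(z_Q(t))^2\ll_tM_{X_Q,L}(f_1)$. The maximal order of the divisor function shows that $\tau(X_Q,L)\leq H$. So Proposition \ref{mass} yields
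\[
\E|F_1(z_Q(t))|^3\ll_t1
\]
for every interior $Q$. In particular $\E_k|F_1(z_Q(t))|^3$, regarded as a function of the random pair $(k,Q)$, is bounded in probability.

Conditionally on $(k,Q)$, any fixed linear combination of the values $F(z_Q(t))$ is $m^{-1/2}$ times a sum of $m$ independent and identically distributed variables. We have shown that, in probability, its mean tends to zero, its variance tends to the required limit, and the third moments of the summands are bounded. Since $m\longrightarrow\infty$, Lyapunov's theorem and the Cram\'er--Wold device give (C).

Proposition \ref{criterion} now shows that $\PP(\mathcal E(f)>\eps)\leq\PP(\Omega^c)+\eps^{-1}\E(1_\Omega\,\mathcal E(f))\longrightarrow0$. \qed

\section{Proof of Theorem \ref{thm2}}

\noindent Take $K=k$ and rescale, so that $f=D_k^{-1/2}\sum_{g\in\mathcal B_k}\xi_gg$. Then $\E\|f\|^2=1$ and $\E|F(z)|^2=B(z,z)/D_k$. So (A) follows from Lemmas \ref{Bergman}(i) and \ref{norms}.

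For (B), write
\[
M_{X,L}(f)=\sum_{g,g'\in\mathcal B_k}C_{g,g'}\xi_g\xi_{g'},\qquad C_{g,g'}:=\frac1{D_k}\Re\int G\,\overline{G'}\,\mathrm d\nu_{X,L}.
\]
The matrix $C$ is positive semidefinite. Its operator norm is $O(1/(L\ell))$ by (\ref{norm-bounds}), and its trace is $O(1)$ by Lemma \ref{Bergman}(i). Since $\xi$ has a finite fourth moment,
\[
\operatorname{Var}M_{X,L}(f)\ll\operatorname{tr}(C^2)\ll\frac1{L\ell}.
\]
On the other hand, Lemma \ref{Bergman}(iii) shows that $\E M_{X,L}(f)=\operatorname{tr}C\geq2c_0$ for an absolute $c_0>0$, once $L$ exceeds an absolute constant. Chebyshev's inequality gives
\begin{align}\label{small-ball}
\PP\big(M_{X,L}(f)<c_0\big)\ll\frac1{L\ell},
\end{align}
and for bounded $L$ this is trivial. As $1/(L\ell)\leq p(X,L)$, we obtain (B).

For (C), the covariances on interior blocks are again given by (\ref{covariance}). Xia \cite{Xi} proved that $\sup_z|G(z)|\ll_\eps k^{1/4+\eps}$ for every $g\in\mathcal B_k$. Hence at the points $z=z_Q(t)$,
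\[
D_k^{-3/2}\sum_{g\in\mathcal B_k}|G(z)|^3\ll_\eps k^{-1/4+\eps}\,\frac{B(z,z)}{D_k}\longrightarrow0,
\]
and Lyapunov's theorem applies.

Proposition \ref{criterion} therefore gives $\E(1_\Omega\,\mathcal E(f))\longrightarrow0$, and it remains to consider $\Omega^c$. For each dyadic $H_0\geq1$ there are $O(1)$ blocks of length $L_*$ with $H_0\leq X_Q/\sqrt K<2H_0$, and these have $\ell_Q\gg H_0$. By (\ref{small-ball}),
\[
\PP(\Omega^c)\ll\frac1K+\sum_{H_0}\frac1{L_*H_0}\ll K^{-1/2}.
\]
The valence formula gives $N_i(f)\ll k$ for every $f\in S_k$, so $\mathcal E(f)\ll\sqrt k/\log k$. Thus $\E(1_{\Omega^c}\,\mathcal E(f))\ll1/\log k$, and the theorem follows. \qed

\end{document}
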